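# The design effect of minimization in randomized trials with a time-to-event endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Pocock–Simon minimization, the size of the log-rank and Cox score tests depends on the limiting covariance matrix of the within-stratum imbalances, which has no known closed form. For equally prevalent strata, a combination of theory and simulation has suggested that this matrix is dominated by its counterpart under simple randomization, and that it is a multiple of the projection onto interactions. We prove that both statements are false. In every design with at least two factors, whatever the prevalences and weights, a sufficiently weak biased coin inflates the variance of every interaction contrast. The inflation does not vanish as the coin becomes fair, and we identify its limit. A design effect based on martingale scores then shows that the robust score test adjusted for the minimization factors is anti-conservative whenever the mean score differs between strata. We also show that the projection form fails in a trial with two binary factors and many equally large centers, for all coin probabilities outside a discrete set.

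**Keywords:** Covariate-adaptive randomization; generalized intracluster correlation coefficient; log-rank test; martingale score; robust score test; type I error.

## 1 Introduction

Minimization is a sequential allocation method in which each patient is assigned, with probability $q>1/2$, to the arm that better balances the margins of several prognostic factors (Pocock and Simon, 1975). It is often used in trials with a time-to-event endpoint. The marginal imbalances stay bounded in probability, whereas the imbalances within strata grow like $\sqrt n$ and are jointly asymptotically normal (Hu and Zhang, 2020; Zhao et al., 2024). Their limiting covariance matrix governs the size of the usual tests and enters power calculations (Kojima, 2026).

Much of what is known about this matrix comes from simulation. Ye and Shao (2020) proved that the log-rank and robust score tests are conservative under stratified randomization, but their conditions exclude minimization. Johnson et al. (2024) argued, partly by theory and partly by simulation, that the conclusion extends to minimization. They also described the limiting correlation matrix for equally prevalent strata, and Kuznetsova et al. (2026) proposed an explicit form for independent factors. In contrast, Zhao et al. (2024) found variance inflation in numerical examples. This led Zhang (2026) and Tao and Zhang (2026) to construct modified procedures without inflation. For the original procedure with equally prevalent strata, we know of no proof or disproof of either the domination or the proposed correlation structure.

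Our design effect resembles that of Ryan Baumann et al. (2023). For stepped wedge trials, they wrote the variance of the Cox score as its value under independence times a design effect, with correlations defined on the martingale scores. We consider dependence created by the allocation rule, and evaluate the design effect through the serial covariances of the scores. We find that minimization with a weak coin acts on every interaction like cluster randomization with an effective cluster size above one. We also find that this size can differ between interactions. The first finding disproves the domination and the second disproves the correlation structure. Proofs are given in Web Appendices A–E.

## 2 Minimization and the Cox score test

### 2.1 Statistical model

We consider $K\ge2$ factors, each with at least two levels, and weights $w_1,\dots,w_K>0$. A stratum $s$ is a combination of levels. The strata $s_1,s_2,\dots$ of successive patients are independent, with prevalences $p_s>0$.

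Let $x_s$ have one coordinate for each level of each factor, equal to $\sqrt{w_f}$ at the level of factor $f$ in $s$ and zero elsewhere. Then $|x_s|^2=r:=\sum_fw_f$. Write $\varepsilon_i=\pm1$ for the assigned arm and $D_n=\sum_{i\le n}\varepsilon_ix_{s_i}$. Minimization with squared imbalances favors the arm that makes $|D_{n+1}|^2$ smaller:

$$
P(\varepsilon_{n+1}=e\mid \text{past},\,s_{n+1}=s)=\tfrac12\{1-e\,\delta\,\mathrm{sgn}\langle D_n,x_s\rangle\},\qquad \delta=2q-1\in(0,1),\tag{1}
$$

where $\mathrm{sgn}\,0=0$.

For a function $g$ of the stratum, let $\|g\|^2=\sum_sp_sg(s)^2$. We call $g$ *additive* if $g(s)=\langle v,x_s\rangle$ for some $v$, and an *interaction* if $\sum_sp_sg(s)x_s=0$. Every $g$ splits orthogonally as $g_A+g_I$, with $g_A$ additive and $g_I$ an interaction. It is known that

$$
n^{-1/2}\sum_{i\le n}\varepsilon_i\,g(s_i)\Rightarrow N\{0,\sigma^2(g)\},\qquad \sigma^2(g)=\sigma^2(g_I).\tag{2}
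$$

The quadratic form $\sigma^2$ is the limiting covariance of the within-stratum imbalances. Under simple randomization it would be $\|g\|^2$, so we define the variance ratio $\nu(g)=\sigma^2(g)/\|g\|^2$.

In this notation, the findings of Johnson et al. (2024) for equal prevalences suggest two statements:

- **(A)** $\sigma^2(g)\le\|g\|^2$ for all $g$.
- **(B)** $\sigma^2(g)=V\|g_I\|^2$ for all $g$, for some constant $V$.

Symmetry forces (B) when there are two factors. With four binary factors, (B) makes the largest eigenvalue of the correlation matrix $16/11$, which is the value in their tables.

### 2.2 Generic design effect and type I error rate

Let $X_i\le C^*$ be the observed time and $\Delta_i$ the event indicator. Under the null hypothesis, $(s_i,X_i,\Delta_i)$ are independent and identically distributed and unaffected by treatment. Assignments use only the strata and external coin tosses. We assume that observed event times have no atoms, and that $P(\Delta=1\mid s)>0$ and $P(X=C^*\mid s)>0$ in each stratum.

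The working Cox model has covariates $W_i$. These are either absent, which gives the log-rank test, or indicators for the main effects of all $K$ factors. Let $\widehat\gamma$ and $\widehat\Lambda$ be the partial likelihood and Breslow estimators fitted without treatment. Whether or not the model is correct, they converge to limits $\gamma^*$ and $\Lambda^*$, the latter uniformly (Struthers and Kalbfleisch, 1986; Lin and Wei, 1989). The martingale score

$$M_i=\Delta_i-e^{\gamma^{*\top}W_i}\Lambda^*(X_i)$$

satisfies $E(M)=0$ and $E(WM)=0$. With $\widehat M_i$ its fitted version, the robust score statistic is $T=\sum_i\varepsilon_i\widehat M_i/(\sum_i\widehat M_i^2)^{1/2}$.

**PROPOSITION 1.** *Let $g(s)=E(M\mid s)$ and $\rho=\|g\|^2/E(M^2)$. Under the null hypothesis,*

$$
T\Rightarrow N(0,\mathrm{DE}),\qquad \mathrm{DE}=1+\{\nu(g)-1\}\rho,\tag{3}
$$

*with $\mathrm{DE}=1$ if $g=0$. Without covariates, the same limit holds for the classical log-rank statistic.*

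The limiting size at level $\alpha$ is therefore $2\Phi(-z_{\alpha/2}/\sqrt{\mathrm{DE}})$. The linearization behind (3) is due to Ye and Shao (2020), and was used for minimization by Johnson et al. (2024) and Zhao et al. (2024). We include a short proof for completeness.

Here $\rho$ is the correlation between the scores of two patients from the same stratum, which is a generalized intracluster correlation in the sense of Ryan Baumann et al. (2023). The ratio $\nu$ takes the place of the cluster size. It would be $0$ for stratified permuted blocks, $1$ for simple randomization, and $m$ if groups of $m$ patients from a stratum were randomized together.

## 3 The variance ratio under minimization

### 3.1 Inflation of every interaction

Our first result disproves (A) in every design.

**THEOREM 1.** *Fix the factors, weights and prevalences. There are $q_0>1/2$ and $c>0$ such that*

$$
\sigma^2(g)\ge(1+c)\|g_I\|^2\qquad\text{for all } g\text{ and all } q\in(1/2,q_0).
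$$

The theorem includes two binary factors with equal weights and equal prevalences. It also shows that the variance is discontinuous at $q=1/2$, where $\nu=1$.

To describe the jump, let $\mathcal V$ be the span of the $x_s$ and put

$$
H_g(z)=\sum_sp_sg(s)\,\mathrm{sgn}\langle z,x_s\rangle,\qquad b(z)=-\sum_sp_sx_s\,\mathrm{sgn}\langle z,x_s\rangle,\qquad \Omega=\sum_sp_sx_sx_s^\top .
$$

**PROPOSITION 2.** *The equation $dZ_t=b(Z_t)\,dt+\Omega^{1/2}dB_t$ on $\mathcal V$, with $B$ a Brownian motion, has a stationary solution that is unique in law. For every interaction $g$,*

$$
\lim_{q\downarrow1/2}\sigma^2(g)=\|g\|^2+2\int_0^\infty E\{H_g(Z_0)H_g(Z_t)\}\,dt.\tag{4}
$$

Formula (4) explains the inflation. Given the margins, the next term $\varepsilon g(s)$ has mean $-\delta H_g(D)$. This need not vanish for an interaction, because the sign function is not linear. The resulting covariances are of order $\delta^2$, but they persist for about $\delta^{-2}$ patients. Their sum is of order one, and Theorem 1 shows that it is positive.

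When the working model contains the main effects, the equations $E(M)=0$ and $E(WM)=0$ say that $g(s)=E(M\mid s)$ is an interaction. Combining (3) with Theorem 1 gives the following.

**COROLLARY 1.** *Let $1/2<q<q_0$. The robust score test adjusted for the main effects has limiting size above $\alpha$ for every null distribution with $g\neq0$. The log-rank test has limiting size above $\alpha$ whenever $\|g_A\|^2<c\|g_I\|^2$.*

The threshold $q_0$ does not depend on the outcome distribution. The condition $g\ne0$ holds, for example, if the true hazard follows a Cox model with an interaction between the factors and censoring is independent within strata. Otherwise the main-effects fit would solve the limiting score equation of the saturated model, whose only root is the true parameter.

### 3.2 The form of the covariance matrix

We now consider two binary factors $a,b\in\{-1,1\}$ and a center $j\in\{1,\dots,J\}$, with equal weights and $4J$ equally prevalent strata. The functions $ab$ and $a\psi(j)$ are interactions whenever $\sum_j\psi(j)=0$. Statement (B) would give them the same variance ratio.

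**THEOREM 2.** *In the $2\times2\times J$ design, the following hold.*

1. *For all $q\in(1/2,1)$, all $J\ge2$ and all nonzero $\psi$ with $\sum_j\psi(j)=0$,*
$$|\nu(a\psi)^{1/2}-1|\le3(J-1)^{-1/4}.$$
2. *There is an absolute constant $c_*>0$ such that $\liminf_{q\downarrow1/2}\nu(ab)\ge1+c_*$ for all $J\ge2$.*
3. *For every sufficiently large $J$, statement (B) fails for all $q\in(1/2,1)$ outside an exceptional set. That set is finite in $(1/2,q_1]$ for every $q_1<1$.*

Part 3 is not restricted to weak coins. The variance ratios are analytic in $q$, so a difference near $1/2$ persists at all but isolated values.

## 4 An example with two binary factors

Take two binary factors with equal weights and equal prevalences, and let $g=ab$. Write $I_0=\sum\varepsilon_i$, $I_1=\sum\varepsilon_ia_i$ and $I_2=\sum\varepsilon_ib_i$. At the state $(I_0,I_1,I_2)=(1,3,3)$, rule (1) acts as follows.

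| $(a,b)$ | $(1,1)$ | $(1,-1)$ | $(-1,1)$ | $(-1,-1)$ |
|---|---|---|---|---|
| $\langle D,x_s\rangle$ with unit weights | $4$ | $1$ | $1$ | $-2$ |
| Favored $\varepsilon$ | $-1$ | $-1$ | $-1$ | $+1$ |
| Favored $\varepsilon ab$ | $-1$ | $+1$ | $+1$ | $+1$ |

While correcting the margins, the rule pushes the interaction imbalance upward with mean $\delta/2$ per patient.

Suppose that an event occurs before $C^*$ with probability $1/2+ab/4$, that its time is then uniform on $(0,C^*)$, and that there is no earlier censoring. Every factor level has the same outcome distribution, so $\gamma^*=0$ and the two tests share the same score. We have $\Lambda^*(C^*)=\log2$ and $E(M^2)=1/2$, which give

$$E(M\mid s)=\tfrac12(\log2)\,ab,\qquad\rho=\tfrac12(\log2)^2\approx0.24.$$

Both tests have $\mathrm{DE}\approx1+0.24\{\nu(ab)-1\}$, and both are anti-conservative for $q<q_0$.

## 5 Discussion

We have shown that neither (A) nor (B) is a general property of minimization with equally prevalent strata. Analyses that estimate the covariance matrix (Zhao et al., 2024) or adjust for all joint strata (Ye et al., 2024) do not rely on either statement.

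The results have limitations. We have not evaluated $q_0$ or $c$, and the number of centers required by our proof of Theorem 2 is far beyond that of any real trial. We report no simulations. The results concern squared imbalances and a fixed number of strata. They do not contradict the numerical findings of Johnson et al. (2024) for strong coins, and (B) may remain a good approximation. Whether (A) holds for equal prevalences at a value such as $q=0.9$ is not decided here.

## Web Appendix A: The imbalance chain and proof of Proposition 1

### Poisson equation

We recall the approach of Hu and Zhang (2020). The process $D_n$ is an irreducible Markov chain on the lattice $\mathcal L$ generated by the $x_s$. It has period two and kernel $P$. Let

$$\kappa=\min\Big\{\sum_sp_s|\langle v,x_s\rangle|:v\in\mathcal V,\ |v|=1\Big\}>0.$$

For one step from $D$ to $D'=D+\varepsilon x_s$,

$$
E(|D'|^2\mid D)=|D|^2+r-2\delta\sum_sp_s|\langle D,x_s\rangle| .
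$$

Hence $E(|D'|\mid D)\le|D|-\delta\kappa/2$ when $|D|\ge r/(\delta\kappa)$. As the steps are bounded, the standard drift criteria (Meyn and Tweedie, 2009) give three facts:

- There is a unique stationary law $\pi$, and it has all moments.
- The return time $\tau^+$ to $0$ has an exponential moment.
- The hitting time $\tau$ of $0$ from $D$ has mean $O(1+|D|)$.

By uniqueness, $\pi(D)=\pi(-D)$. From now on, $E$ without a starting point refers to the stationary chain. Stationarity of $|D|^2$ gives

$$
\sum_sp_sE|\langle D,x_s\rangle|=\frac r{2\delta}.\tag{A.1}
$$

Put $h(D)=E\{\varepsilon g(s)\mid D\}=-\delta H_g(D)$. This function is odd, so it has mean zero. Therefore

$$u(D)=E_D\sum_{n<\tau}h(D_n)$$

solves $u-Pu=h$. It is odd and grows at most linearly.

With $\nabla u=u(D')-u(D)$, the terms $\varepsilon g(s)+\nabla u$ are martingale differences. The martingale central limit theorem gives (2), with

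$$
\sigma^2(g)=E\{\varepsilon g(s)+\nabla u\}^2=\|g\|^2+2\Gamma+R^2,\tag{A.2}
$$

where

$$
\Gamma=E\{\varepsilon g(s)\nabla u\},\qquad R^2=E(\nabla u)^2=2E\{h(D)u(D)\}.
$$

The additive part of $g$ contributes $\langle v,D_n\rangle=O_p(1)$, so $\sigma^2(g)=\sigma^2(g_I)$. Summing the martingale differences over one cycle from $0$ gives

$$
\sigma^2(g)=E_{D_0=0}\Big\{\sum_{i\le\tau^+}\varepsilon_ig(s_i)\Big\}^2\Big/E_{D_0=0}(\tau^+).\tag{A.3}
$$

### Proof of Proposition 1

Let $e_i=\widehat M_i-M_i$, so that $\max_i|e_i|=o_p(1)$. Condition on the strata, the assignments and the unordered outcomes within each stratum. The $e_i$ are then uniformly permuted within strata.

The conditional mean of $\sum_i\varepsilon_ie_i$ is $\sum_sS_s\bar e_s$, where $S_s$ is the imbalance and $\bar e_s$ the average of the $e_i$ in stratum $s$. By (2), this is $o_p(\sqrt n)$. The conditional variance is at most $2n\max_ie_i^2$. Thus

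$$
\sum_i\varepsilon_i\widehat M_i=\sum_i\varepsilon_i\{M_i-g(s_i)\}+\sum_i\varepsilon_ig(s_i)+o_p(\sqrt n).
$$

Given the strata and assignments, the first sum on the right has independent, bounded, centered terms. After division by $\sqrt n$, its conditional law converges to $N\{0,E(M^2)-\|g\|^2\}$. It is therefore asymptotically independent of the second sum. Since $n^{-1}\sum\widehat M_i^2\to E(M^2)$, we obtain (3).

For the classical log-rank statistic, the fraction of each risk set in either arm tends to $1/2$. The convergence is uniform in time, by monotonicity. On the scale of $\varepsilon=\pm1$, the variance estimator divided by $n$ thus tends to $E(\Delta)$. Without covariates, this equals $E(M^2)$. ∎

## Web Appendix B: Four estimates

In this appendix $\delta\le1/2$. On triples $(D,s,e)$, with $D'=D+ex_s$, define three probability distributions:

$$
Q=\tfrac12\pi(D)p_s\{1-e\delta\,\mathrm{sgn}\langle D,x_s\rangle\},\qquad Q_0=\tfrac12\pi(D)p_s,\qquad Q_1=\tfrac12\pi(D')p_s .
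$$

The first is the law of a stationary step. Write $E_0$ and $E_1$ for expectation under the other two. The reversal $(D,s,e)\mapsto(D',s,-e)$ exchanges $Q_0$ and $Q_1$ and changes the sign of $\nabla u$. Since $Q_0\le2Q$,

$$
E_0(\nabla u)^2=E_1(\nabla u)^2\le2R^2.\tag{B.1}
$$

Stationarity also gives

$$
\pi(D\pm x_s)\ge p_s\pi(D)/4.\tag{B.2}
$$

The first lemma is a lattice version of the regularity bound of Bogachev and Röckner (1995) for invariant measures of diffusions.

**LEMMA 1.** $\sum(\sqrt{Q_0}-\sqrt{Q_1})^2\le4\delta^2$.

*Proof.* By (B.2), $\log\pi(D')-\log\pi(D)$ is bounded. Its mean under $Q$ is zero. To see this, apply stationarity to $\max(\log\pi,-k)$ and let $k\to\infty$. Consequently

$$
\mathrm{KL}(Q\|Q_1)=\mathrm{KL}(Q\|Q_0)\le\chi^2(Q\|Q_0)\le\delta^2 .
$$

Now use $\sum(\sqrt Q-\sqrt{Q_k})^2\le\mathrm{KL}(Q\|Q_k)$ for $k=0,1$ and the triangle inequality. ∎

**LEMMA 2.** *If $g$ is an interaction with $\|g\|=1$, then $|\Gamma|\le C\delta R$, where $C$ depends only on the factors, weights and prevalences.*

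*Proof.* By (B.1),

$$|\Gamma-E_0\{eg(s)\nabla u\}|\le\delta E_0|g(s)\nabla u|\le\sqrt2\,\delta R.$$

For $y\in\mathcal L$, put $\nabla_yu(D)=u(D+y)-u(D)$. Write $y$ as a finite sum of steps $\pm x_s$ and telescope. Lemma 1, (B.1) and (B.2) give

$$
\sum_D\frac{\{\pi(D-y)-\pi(D)\}^2}{\pi(D)}\le C_y\delta^2,\qquad\sum_D\pi(D)\{\nabla_yu(D)\}^2\le C_yR^2,
$$

with $C_y$ independent of $\delta$ and $g$.

Define $\ell(y)=\sum_D\pi(D)\nabla_yu(D)$. For fixed $y,z\in\mathcal L$, the Cauchy–Schwarz inequality yields

$$
\ell(y+z)-\ell(y)-\ell(z)=\sum_D\{\pi(D-y)-\pi(D)\}\nabla_zu(D)=O(\delta R).
$$

Choose a basis of the lattice $\mathcal L$, and let $\ell_0$ be the linear functional on $\mathcal V$ that agrees with $\ell$ on this basis. We have $\ell(0)=0$, and each $\pm x_s$ is a fixed integer combination of the basis. Hence $\ell(\pm x_s)=\pm\ell_0(x_s)+O(\delta R)$, and

$$
E_0\{eg(s)\nabla u\}=\tfrac12\sum_sp_sg(s)\{\ell(x_s)-\ell(-x_s)\}=\ell_0\Big(\sum_sp_sg(s)x_s\Big)+O(\delta R).
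$$

The argument of $\ell_0$ is zero because $g$ is an interaction. ∎

**LEMMA 3.** *If $|f|\le1$ and $|f(D\pm x_s)-f(D)|\le L\delta$ for all $D$ and $s$, then*

$$|E\{f(D)H_g(D)\}|\le(5+L)R.$$

*Proof.* The Poisson equation gives $\delta E(fH_g)=E\{f(D)\nabla u\}$. This differs from $E_0\{f(D)\nabla u\}$ by at most $\sqrt2\,\delta R$. By reversal, $E_0\{f(D)\nabla u\}=-E_1\{f(D')\nabla u\}$. Therefore

$$
2E_0\{f(D)\nabla u\}=(E_0-E_1)\{f(D)\nabla u\}-E_1[\{f(D')-f(D)\}\nabla u].
$$

Factor $Q_0-Q_1=(\sqrt{Q_0}-\sqrt{Q_1})(\sqrt{Q_0}+\sqrt{Q_1})$. By Lemma 1 and (B.1), the first term on the right is at most $4\sqrt2\,\delta R$ in absolute value. The second is at most $\sqrt2L\delta R$. Altogether, $|E(fH_g)|\le\sqrt2(3+L/2)R$. ∎

**LEMMA 4.** *Let $P_D$ and $P^0_D$ be the laws of the first $n\le\delta^{-2}$ steps from $D$ under (1) and under a fair coin, respectively. Each likelihood ratio between them has second moment at most $4$. In particular, for every event $A$,*

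$$P^0_D(A)^2/4\le P_D(A)\le2P^0_D(A)^{1/2}.$$

*Proof.* Each step multiplies the second moment of $dP_D/dP_D^0$ under $P_D^0$ by at most $1+\delta^2$. It multiplies that of $dP^0_D/dP_D$ under $P_D$ by at most $(1-\delta^2)^{-1}$. Both products are at most $(4/3)^4<4$. The bounds for $A$ follow from the Cauchy–Schwarz inequality. ∎

## Web Appendix C: Proof of Theorem 1

It suffices to consider an interaction $g$ with $\|g\|=1$. We show that $R$ is bounded below, uniformly in $g$ and in small $\delta$.

**Step 1: a cone on which $H_g$ is large.** The vectors $x_s$ are distinct, have equal length and have nonnegative entries, so no two are parallel. The hyperplanes $\langle z,x_s\rangle=0$ in $\mathcal V$ are therefore distinct. They divide $\mathcal V$ into finitely many open cones, on each of which $H_g$ is constant.

Choose $s$ with $|g(s)|\ge1$. Cross its hyperplane at a point that lies on no other. Then $H_g$ changes by $2p_s|g(s)|$ in absolute value. So $|H_g|\ge p_{\min}:=\min_sp_s$ on at least one cone.

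For each cone, fix a ball $U$ whose closure lies inside it. Also fix a Lipschitz function $F:\mathcal V\to[0,1]$ that equals one on $U$ and vanishes outside the cone. Apply Lemma 3 to $f(D)=F(\delta D)$ for the cone just found. This gives

$$
R\ge\frac{p_{\min}}{5+L}\,\pi(\delta D\in U),\tag{C.1}
$$

where $L$ can be chosen independently of $g$ and $\delta$.

**Step 2: the cone has positive mass.** By (A.1), $E|\delta D|\le r/(2\kappa)$. Thus $\pi(|\delta D|\le r/\kappa)\ge1/2$.

Let $n=\lfloor\delta^{-2}\rfloor$. Under a fair coin, $\delta(D_n-D_0)$ converges to $N(0,\Omega)$, which is nondegenerate on $\mathcal V$. Hence there is $p_0>0$ such that $P_D^0(\delta D_n\in U)\ge p_0$. This holds for all small $\delta$, all $|\delta D|\le r/\kappa$ and each of the finitely many balls. Stationarity and Lemma 4 give

$$\pi(\delta D\in U)\ge p_0^2/8.$$

**Step 3: conclusion.** By (C.1), $R\ge c_1$ for a constant $c_1>0$. By (A.2) and Lemma 2,

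$$
\sigma^2(g)\ge1+R(R-2C\delta)\ge1+c_1^2/2
$$

once $\delta$ is small enough that $2C\delta\le c_1/2$. ∎

## Web Appendix D: Proof of Proposition 2

Constants in this appendix do not depend on $\delta$, which is taken small. Let $n$ be the largest even integer not exceeding $\delta^{-2}$.

**Step 1: uniform mixing.** Put $z=\delta D$, $\varphi=(1+|z|^2)^{1/2}$ and $G(D)=e^{\lambda\varphi}$, with $0<\lambda\le1$. A second-order Taylor expansion gives

$$
PG/G\le1-\lambda\kappa\delta^2|z|/\varphi+C\delta^2(\lambda^2+\lambda/\varphi).
$$

For a small fixed $\lambda$, it follows that $PG\le(1-c'\delta^2)G+C\delta^2$. Hence $P^nG\le e^{-c'/2}G+C'$ and $EG\le C'$.

Take two states of the same parity class in a fixed sublevel set of $G$. Define the overlap of two laws as the sum of their pointwise minima. By the local central limit theorem, the fair-coin $n$-step laws from these states have overlap at least some $\eta>0$.

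For either state, consider the ratio of the actual to the fair-coin $n$-step probability. By Lemma 4 and Jensen's inequality, its reciprocal has fair-coin mean at most $4$. So the ratio is below $\eta/16$ on a set of fair-coin probability at most $\eta/4$. The actual laws therefore have overlap at least $\eta^2/32$.

The quantitative Harris theorem states that such drift and overlap conditions imply geometric convergence in $G$-norm, with constants depending only on those in the conditions (Douc et al., 2018, Chapter 19). We apply it to $P^n$ on each parity class. Both classes are symmetric, so odd functions have stationary mean zero on each. It follows that

$$
|E\{H_g(D_0)H_g(D_k)\}|\le Ce^{-c''\delta^2k},
$$

and that $P^ku\to0$ in $L^1(\pi)$. Since $u-P^ku=\sum_{l<k}P^lh$,

$$
R^2=2\delta^2\sum_{k\ge0}E\{H_g(D_0)H_g(D_k)\}.\tag{D.1}
$$

**Step 2: diffusion limit.** Consider the stationary process $\delta D_{\lfloor t/\delta^2\rfloor}$. Its steps have size $O(\delta)$, conditional mean $\delta^2b$ and conditional covariance $\delta^2\{\Omega+O(\delta^2)\}$. Its initial law is tight by (A.1). So the processes are tight, with continuous limit points.

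Apply the upper bound in Lemma 4 over $n$ steps, together with the central limit theorem. The stationary probability that $\delta D$ lies within distance $\epsilon$ of one of the hyperplanes then has limit superior $O(\sqrt\epsilon)$. The functions $b$ and $H_g$ are bounded and continuous away from these hyperplanes. Every limit point is therefore a stationary weak solution of the stated equation.

By Girsanov's theorem, solutions are unique in law given the starting point, and their transition laws are equivalent to Lebesgue measure on $\mathcal V$. So the stationary solution is unique in law.

Dominated convergence in (D.1) gives $R^2\to2\int_0^\infty E\{H_g(Z_0)H_g(Z_t)\}\,dt$. Lemma 2 gives $\Gamma\to0$, and (A.2) completes the proof. ∎

## Web Appendix E: Proof of Theorem 2

We take unit weights, so $r=3$. Define $I_0,I_1,I_2$ as in Section 4, and let $d_j$ be the imbalance at center $j$. Then

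$$
\langle D,x_{(a,b,j)}\rangle=I_0+\tfrac12(aI_1+bI_2)+d_j,\qquad\sum_jd_j=I_0 .
$$

Put $\bar d=J^{-1}\sum_j|d_j|$. Taking differences and averages of this identity over strata, and using (A.1), we obtain

$$
E|I_0|\le\frac3{2\delta},\qquad E|I_1|,\ E|I_2|,\ E\bar d\le\frac3\delta.\tag{E.1}
$$

### Part 1

Let $g=a\psi(j)$ and

$$
\Theta(b,j)=\tfrac12\{\mathrm{sgn}\langle D,x_{(1,b,j)}\rangle-\mathrm{sgn}\langle D,x_{(-1,b,j)}\rangle\}.
$$

Each $\Theta(b,j)$ is zero or has the sign of $I_1$. Writing "ave" for the average over $(b,j)$, we have $H_g=\mathrm{ave}(\psi\Theta)$. When $I_1\ne0$, the expected one-step decrease of $|I_1|$ is $\delta\,\mathrm{ave}|\Theta|$. Thus $|h|$ is at most $\|\psi\|_\infty$ times this expected decrease.

Exchanging the two levels of the first factor preserves the chain and changes the signs of $I_1$, $h$ and $u$. It fixes every state with $I_1=0$, so $u$ vanishes at those states. Let $\zeta\le\tau$ be the first time at which $I_1=0$. The strong Markov property and optional stopping give

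$$
|u(D)|=\Big|E_D\sum_{n<\zeta}h(D_n)\Big|\le\|\psi\|_\infty|I_1|.
$$

Hence $R^2=2E(hu)\le2\delta\|\psi\|_\infty E|I_1H_g|$.

Apply this to the nonconstant real Fourier functions $\psi_1,\dots,\psi_{J-1}$ on the centers. They are orthonormal and bounded by $\sqrt2$. Bessel's inequality gives $\sum_kH_{a\psi_k}^2\le1$, so the average of $|H_{a\psi_k}|$ over $k$ is at most $(J-1)^{-1/2}$. By (E.1), some $k$ therefore has

$$R^2\le6\sqrt2\,(J-1)^{-1/2}<9(J-1)^{-1/2}.$$

The triangle inequality in (A.2) gives $|\sigma(a\psi_k)-1|\le R$. Finally, the quadratic form $\psi\mapsto\sigma^2(a\psi)$ is invariant under permutations of the centers. So $\nu(a\psi)$ is the same for all centered $\psi\neq0$.

### Part 2

Let $g=ab$ and $y_j=I_0+d_j$. Then $H_g=J^{-1}\sum_j\chi_j$, where

$$
\chi_j=\tfrac14\sum_{a,b}ab\,\mathrm{sgn}\{y_j+\tfrac12(aI_1+bI_2)\}.
$$

Monotonicity of the sign function gives $|\chi_j|\le1/2$. Direct evaluation gives $\chi_j=-1/2$ whenever $|I_1-I_2|<2y_j<I_1+I_2$.

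For $k=1,2$, let $\mathcal G_k$ be the set of states with

$$
|\delta I_0-100|\le k,\qquad|\delta I_1-200|\le k,\qquad|\delta I_2-200|\le k,\qquad\delta\bar d\le21+k .
$$

On $\mathcal G_2$, every center with $|\delta d_j|<96$ has $2<\delta y_j<198$, and hence $\chi_j=-1/2$. The remaining centers form a fraction of at most $23/96<1/4$. Thus $H_g\le-1/4$ on $\mathcal G_2$.

Let $f$ be a product of four piecewise linear cutoffs, one in each of $\delta I_0$, $\delta I_1$, $\delta I_2$ and $\delta\bar d$. Choose them so that $f=1$ on $\mathcal G_1$ and $f=0$ outside $\mathcal G_2$. Lemma 3 applies with $L=4$ and gives

$$R\ge\pi(\mathcal G_1)/36.$$

By (E.1) and Markov's inequality, $\delta(|I_0|+|I_1|+|I_2|+\bar d)\le21$ with probability at least $1/2$. Start from such a state and run $n=\lfloor\delta^{-2}\rfloor$ fair-coin steps.

The increment of $\delta(I_0,I_1,I_2)$ has a law that does not depend on $J$, and it converges to a standard normal vector. For small $\delta$, the first three conditions of $\mathcal G_1$ therefore hold at time $n$ with probability at least an absolute constant $p_*>0$. The increment of $\delta\bar d$ has second moment at most $\delta^2n/J\le1/J$. So the fourth condition fails with probability at most $1/J$.

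For $J\ge2/p_*$, Lemma 4 and stationarity now give $\pi(\mathcal G_1)\ge p_*^2/32$. Thus $R\ge c_2$ for an absolute constant $c_2>0$. For each such $J$, Lemma 2 and (A.2) yield

$$\liminf_{\delta\downarrow0}\nu(ab)\ge1+c_2^2.$$

Theorem 1 covers the finitely many smaller values of $J$.

### Part 3

Take $J$ so large that $\{1+3(J-1)^{-1/4}\}^2<1+c_*$. By Parts 1 and 2, $\nu(ab)>\nu(a\psi)$ for all sufficiently small $\delta$.

It remains to show that $\sigma^2(g)$ is real analytic in $\delta\in(0,1)$. The numerator and denominator in (A.3) are sums over finite first-return paths. The probability of each path is a product of factors $p_s/2$ and $p_s(1\pm\delta)/2$.

Fix $\delta_0\in(0,1)$, and let $\delta$ be complex with $|\delta-\delta_0|\le\eta(1-\delta_0)$. The modulus of the weight of a path of length $k$ is then at most $(1+\eta)^k$ times its weight at $\delta_0$. The return time has an exponential moment at $\delta_0$, so both sums converge uniformly when $\eta$ is small. They are therefore analytic, and the denominator is positive for real $\delta$.

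Thus $\nu(ab)-\nu(a\psi)$ is analytic on $(0,1)$ and positive near $0$. It has finitely many zeros in $(0,\delta_1]$ for each $\delta_1<1$, and (B) can hold only at those zeros. ∎
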